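\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\rank}{rank}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The heaven space of a CR quaternionic manifold]{A direct construction of the heaven space of a CR quaternionic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\vspace{-8mm}

\section*{Abstract}
\begin{quote}
{\footnotesize
We give a simpler proof of the heaven space theorem of Marchiafava, Ornea and Pantilie. The ambient quaternionic manifold is obtained as a tubular neighbourhood, by means of the implicit function theorem and Liouville's theorem. No moduli space of curves, rigidity theorem or integrability criterion for quaternionic structures is needed.}
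\end{quote}

\section*{Introduction}

Marchiafava, Ornea and Pantilie \cite{MOP} associated a CR twistor space $Z$ to any CR quaternionic manifold $M$, extending a three-dimensional construction of LeBrun \cite{LeB}. Their heaven space theorem \cite[Theorem 5.3, Corollary 5.4]{MOP} states that $M$ can be realized in a quaternionic manifold exactly when $Z$, with its conjugation, can be realized in a complex manifold $W$. In the real-analytic case this always happens, and the germ of the quaternionic manifold is unique. We reprove these statements, globally and in all dimensions and codimensions (Theorem \ref{thm:main} and Corollary \ref{cor:main}).

The proof in \cite{MOP} forms the complex manifold of all curves near the fibres of $Z$, by the theorems of Kodaira \cite{Kod} and Rossi \cite{Ros}. It controls their normal bundles by Kodaira--Spencer rigidity \cite{KS}, passes to a real slice, and applies the integrability criterion of Alekseevsky, Marchiafava and Pontecorvo \cite{AMP}. Pantilie's generalization \cite[Theorem 2.5]{Pan2} also goes through the moduli space of curves. His characterization of twistor spaces \cite[Theorem 2.1]{Pan1} offers another way to finish, which assumes the splitting type of the normal bundles and uses direct image theorems of Kodaira and Spencer.

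We use none of these results, and deal only with spheres preserved by the conjugation. Near a fibre of $Z$, such a sphere is the graph of an \emph{even} function on $S^2$, and the even solutions of the linearized Cauchy--Riemann equation are the constants. Prescribing the mean of the function therefore fibres a whole tubular neighbourhood of $Z$ by holomorphic spheres (Proposition \ref{prop:tube}). Once we have a fibration, only the \emph{degree} of the normal bundles matters, and this is a topological invariant. A count of zeros gives the almost quaternionic structure, and the torsion of an explicit connection vanishes by a second parity argument (Proposition \ref{prop:fib}). As in \cite{MOP}, the real-analytic case is then deduced with the general embedding theorem for real-analytic CR manifolds \cite{AF}.

Several ideas are borrowed. Deforming curves by the implicit function theorem is the standard method for pseudo-holomorphic curves (see \cite{MS}). Proposition \ref{prop:fib} is a form of the classical inverse twistor construction \cite{AHS}, \cite{PP}, in which Liouville's theorem is a familiar tool. In the hyper-K\"ahler setting, Fredrickson and Zimet \cite{FZ} observed that this construction simplifies, and that the condition on the normal bundles is automatic, if one starts from a suitable family of two-forms on a given real manifold. Our connection is that of Obata \cite{Oba} twisted by a one-form; quaternionic connections preserving a complex structure are studied in \cite{AMP}.

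The Appendix serves only to extend the uniqueness statement from real-analytic realizations to smooth ones.

\section{Quaternionic vector spaces and CR quaternionic manifolds} \label{sec:prelim}

Let $E$ be a quaternionic vector space of real dimension $4k$. Let $S$ be its sphere of admissible complex structures and $\tau$ the antipodal map. For $q\in S$ put $E^q=\ker(q+\ii)\subseteq E^{\CC}$. Fix anticommuting $I,J\in S$. Conjugating $I$ by $1+aJ+bIJ$ gives the point of $S$ with stereographic coordinate $\zeta=a+\ii b$. Thus
\begin{equation} \label{e:stereo}
E^{\zeta}=\{X+\zeta JX\mid X\in E^I\},\qquad E^{\infty}=E^{-I},\qquad \tau(\zeta)=-1/\overline{\zeta}\,.
\end{equation}
These coordinates define the complex structure $j$ of $S$.

By \eqref{e:stereo}, the spaces $E^q$ form a subbundle $2k\ol(-1)$ of $S\times E^{\CC}$, with quotient $\E=2k\ol(1)$. The fibre of $\E$ at $q$ is $(E,q)$, so its sections are the maps $f:S\to E$. We have $\db f=\frac12(\dif f+q\circ\dif f\circ j)$ and $H^1(S,\E)=0$, and the holomorphic sections are the maps $q\mapsto e+qe'$, with $e,e'\in E$.

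Call an $E$-valued function or form \emph{even} if it is fixed by $\tau^*$. The operator $\db$ commutes with $\tau^*$, and the even holomorphic sections are the constants. Hence, if $\mu(f)$ denotes the mean of $f$ over $S$, Dolbeault's theorem (in H\"older classes) shows that
\begin{equation} \label{e:iso}
(\db,\mu):C^{1,1/2}_{\rm even}(\E)\longrightarrow C^{0,1/2}_{\rm even}(\Lambda^{0,1}\otimes\E)\oplus E\quad\text{is an isomorphism.}
\end{equation}

The next two definitions are from \cite{MOP}. All objects are smooth unless stated otherwise.

\begin{defn}
Let $E$ be a quaternionic vector bundle of rank $4k$ over $M$, with a compatible connection $\nabla$, and let $\pi:Z\to M$ be its bundle of admissible complex structures. Let $\iota:TM\to E$ be an injective bundle map such that
\begin{equation} \label{e:generic}
\iota(T_xM)+q\,\iota(T_xM)=E_x\qquad(x\in M,\ q\in Z_x).
\end{equation}
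Let $\Cal_q$ be the sum of $T^{0,1}_qZ_x$ and the horizontal lift of $\iota^{-1}(E^q)$. If $\Cal$ is involutive, then $(M,E,\iota,\nabla)$ is a \emph{CR quaternionic manifold}, with \emph{twistor space} $(Z,\Cal)$.
\end{defn}

A \emph{quaternionic manifold} $N$ is the case in which $E=TN$, $\iota$ is the identity and $\nabla$ is torsion-free. Its twistor space $Z_N$ is a complex manifold, which does not depend on the torsion-free connection \cite{Sal}. (Here involutivity is automatic if $k\geq2$, and means anti-self-duality if $k=1$.)

A \emph{conjugation} is an antiholomorphic involution. A real submanifold $Z$ of a complex manifold $(W,\J)$ is \emph{generic} if $TZ+\J TZ=TW|_Z$.

\begin{defn}
1) A \emph{realization of $(Z,\Cal,\tau)$} is a complex manifold $W$ containing $Z$ as an embedded generic submanifold, with $\Cal=T^{\CC}Z\cap T^{0,1}W$, together with a conjugation of $W$ which extends $\tau$. We denote this conjugation by $\tau$ as well.

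2) A \emph{realization of $(M,E,\iota,\nabla)$} is a quaternionic manifold $N$ containing $M$ as an embedded submanifold, such that $E=TN|_M$ as quaternionic vector bundles, $\iota$ is the inclusion, and $\Cal=T^{\CC}Z\cap T^{0,1}Z_N$.
\end{defn}

We shall use the fact that \emph{the normal velocity of a smooth family of complex curves is a holomorphic section of the normal bundle}. Indeed, in holomorphic coordinates the curves are graphs of holomorphic maps $g_t$, and $\partial g_t/\partial t$ is holomorphic.

\section{Fibrations by holomorphic spheres and quaternionic manifolds}

\begin{defn}
Let $W$ be a complex manifold of dimension $2k+1$, with a conjugation $\tau$. A \emph{twistor fibration} of $W$ is a smooth $S^2$-bundle $p:W\to N$ whose fibres are $\tau$-invariant complex curves with normal bundles of degree $2k$.
\end{defn}

For $w\in W$, let $J_w$ be the complex structure on $T_{p(w)}N$ which makes $\dif p_w$ complex linear, and put $T^w=\ker(J_w+\ii)$. Then $J_{\tau(w)}=-J_w$; in particular, $\tau$ has no fixed points. Each $X\in T_yN$ lifts to a section $s_X$ of the normal bundle of $p^{-1}(y)$, which is holomorphic because it is a normal velocity. We extend $X\mapsto s_X$ complex linearly, so that $s_X(w)=0$ if and only if $X\in T^w$.

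\begin{prop} \label{prop:fib}
The base of a twistor fibration $p:W\to N$ is a quaternionic manifold, in such a way that $w\mapsto J_w$ is a biholomorphism from $W$ onto $Z_N$.
\end{prop}

\begin{proof}
\emph{The almost quaternionic structure.} On a given fibre choose a holomorphic coordinate $\zeta$ with $\tau(\zeta)=-1/\overline{\zeta}$, and let $Y_1,\ldots,Y_{2k}$ be a basis of $T^{\infty}=\overline{T^0}$. The sections $s_{Y_a}$ are independent at $0$ and vanish at $\infty$. Their exterior product is thus a nonzero section of a line bundle of degree $2k$, with a zero of order at least $2k$ at $\infty$. So the order is exactly $2k$, and there are no other zeros. In other words, $(s_{Y_a})$ is a frame over $\CC$ and $(\zeta s_{Y_a})$ is a frame near $\infty$.

For $X\in T^0$, the coefficients of $s_X$ in the first frame are entire, are $O(|\zeta|)$, and vanish at $0$. Hence $s_X=-\zeta s_{JX}$ for a linear map $J:T^0\to T^{\infty}$, and
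\begin{equation} \label{e:T}
T^{\zeta}=\{X+\zeta JX\mid X\in T^0\}.
\end{equation}
Extend $J$ to a real operator; it anticommutes with $J_0$. The conjugate $J\overline{X}+\overline{X}$ of $X+JX\in T^1$ lies in $T^{-1}$, which gives $J^2=-1$. By \eqref{e:stereo} and \eqref{e:T}, the map $w\mapsto J_w$ takes the fibre biholomorphically onto the admissible sphere of a linear quaternionic structure. As this map is smooth on $W$, the manifold $N$ is almost quaternionic and $W=Z_N$ as smooth bundles.

It remains to find a compatible torsion-free connection for which the horizontal lift of each $T^w$ lies in $T^{0,1}_wW$. These conditions are affine in the connection. By a partition of unity, it is enough to satisfy them locally on $N$.

\emph{The connection.} A small complex hypersurface of $W$, transverse to a fibre, is the image of a section $I$ over an open set $U\subseteq N$. Shrinking $U$, choose a section $J$ which anticommutes with $I$. Then \eqref{e:T} identifies $p^{-1}(U)$ with $U\times\CC P^1$. Both $\{\zeta=0\}$ and its $\tau$-image $\{\zeta=\infty\}$ are complex hypersurfaces.

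For each section $X$ of $T^0$ there is a unique function $c_X$ on $U\times\CC$ such that
$$L_X=X+\zeta JX+c_X\,\partial_{\zeta}$$
is of type $(0,1)$. The bracket $[\partial_{\overline{\zeta}},L_X]=(\partial_{\overline{\zeta}}c_X)\,\partial_{\zeta}$ is also of type $(0,1)$, so $c_X$ is entire in $\zeta$. With $\eta=1/\zeta$ we have $\eta L_X=JX+\eta X-\eta^3c_X\,\partial_{\eta}$. As the two hypersurfaces are complex, $c_X$ vanishes at $\zeta=0$ and $\eta^3c_X\to0$ as $\eta\to0$. Thus $c_X$ is a combination of $\zeta$ and $\zeta^2$, that is,
$$c_X=\zeta\,\alpha(X+\zeta JX)$$
for a complex one-form $\alpha$ on $U$. Equivalently, $\theta=\dif\zeta/\zeta-\alpha$ is of type $(1,0)$. So is $\overline{\tau^*\theta}=-\dif\zeta/\zeta-\overline{\alpha}$. Their sum is real, hence zero, and therefore $\ii\alpha$ is real.

There is a unique connection $D$ on $T^{\CC}U$, with torsion $\Theta$, such that
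$$DI=0,\qquad\Theta(T^0,T^{\infty})=0,\qquad DJ=\ii\alpha\otimes IJ.$$
Indeed, let $X$ and $Y$ be sections of $T^0$ and $T^{\infty}$. The first two conditions say that $D$ preserves these bundles and that $-D_YX$ and $D_XY$ are the components of $[X,Y]$ in them. The third says that $D(JX)=JDX-\alpha\otimes JX$, which defines the remaining derivatives. The conditions are real, so $D$ is real, and it preserves the quaternionic structure. Its pull-back to $U\times\CC$ satisfies
\begin{equation} \label{e:D}
D(X+\zeta JX)=(1+\zeta J)DX+(\dif\zeta-\zeta\alpha)\otimes JX.
\end{equation}
Hence its horizontal distribution is given by $\dif\zeta=\zeta\alpha$. The horizontal lift of $X+\zeta JX$ is therefore $L_X$ plus a multiple of $\partial_{\overline{\zeta}}$, and is of type $(0,1)$, as required.

\emph{The torsion.} For sections $X,X'$ of $T^0$ we have
\begin{align*}
\Theta(X,X')+\zeta^2\,\Theta(JX,JX')&=\Theta(X+\zeta JX,X'+\zeta JX')\\
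&=D_{L_X}(X'+\zeta JX')-D_{L_{X'}}(X+\zeta JX)-\dif p\,[L_X,L_{X'}].
\end{align*}
The last three terms lie in $T^{\zeta}$, by \eqref{e:D} and the involutivity of $T^{0,1}W$. The left-hand side is even in $\zeta$, so it lies in $T^{\zeta}\cap T^{-\zeta}=\{0\}$ for all $\zeta\neq0$. Thus $\Theta=0$.
\end{proof}

\section{Tubular neighbourhoods of CR twistor spaces}

\begin{prop} \label{prop:tube}
Let $(M,E,\iota,\nabla)$ be a CR quaternionic manifold and let $W$ be a realization of $(Z,\Cal,\tau)$.

{\rm (i)} Some neighbourhood of $Z$ has a twistor fibration $p$ which extends $\pi$. Its base $N$ contains $M$ as an embedded submanifold, and $\iota$ extends to an identification $TN|_M=E$ under which $J_q=q$ for all $q\in Z$.

{\rm (ii)} Any two twistor fibrations of neighbourhoods of $Z$ which extend $\pi$ have the same fibres near $Z$.
\end{prop}

\begin{proof}
\emph{Charts around the fibres.} Let $q\in Z_x$. By means of $\nabla$ and $\iota$, we embed $T_qZ$ in the complex vector space $T_qZ_x\oplus(E_x,q)$. It is also embedded in $T_qW$. The complex linear extensions of both embeddings to $T^{\CC}_qZ$ are onto, with kernel $\Cal_q$. This identifies
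\begin{equation} \label{e:split}
T_qW=T_qZ_x\oplus(E_x,q).
\end{equation}
Being antilinear and the identity on $\iota(T_xM)$, the map $\dif\tau$ is the identity on $E_x$.

By \eqref{e:split}, the normal bundle of $Z_x$ is the bundle $\E$ associated to $E_x$ in Section \ref{sec:prelim}. The holomorphic structures agree too. Indeed, the constant sections $\iota(X)$, $X\in T_xM$, are normal velocities of the family of fibres of $\pi$. So they are holomorphic for both structures, and by \eqref{e:generic} they generate the bundle.

Choose a $\tau$-invariant Riemannian metric on $W$ and put $\Phi_x(q,e)=\exp_q(e)$, for $q\in Z_x$ and small $e\in E_x$. This is a diffeomorphism from a neighbourhood of $Z_x\times\{0\}$ onto a neighbourhood of $Z_x$ in $W$. In this chart $\tau(q,e)=(-q,e)$, and the complex structure $\J_x=\Phi_x^*\J$ depends smoothly on $x$.

\emph{The equation for invariant spheres.} For a small even map $f:Z_x\to E_x$ let $t_f(q,e)=(q,e+f(q))$. Along $Z_x\times\{0\}$ write
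$$t_f^*\J_x=\begin{pmatrix}A&B\\P&C\end{pmatrix}\ \text{ on }\ T_qZ_x\oplus E_x,\qquad G_x(f)=\tfrac14(Pj-qP).$$
The graph of $f$ is a complex curve if and only if $P=0$. For $C^1$-small $f$ this is equivalent to $G_x(f)=0$. Indeed, $\J_x^2=-1$ gives $PA+CP=0$, so $Pj=qP$ implies
$$2qP=P(j-A)+(q-C)P,$$
and this forces $P=0$ because $j-A$ and $q-C$ are small.

The $E_x$-valued one-form $G_x(f)$ is of type $(0,1)$. It is even, as $\tau$ commutes with $t_f$ and changes the signs of $\J_x$, $j$ and $q$. Its value at $q$ is a smooth function of $(x,q,f(q),\dif f_q)$. So, in a local trivialization of $E$, the map $(x,f)\mapsto G_x(f)$ is smooth with respect to the H\"older spaces of \eqref{e:iso}, and $G_x(0)=0$.

To linearize $G_x$ at $0$ we may take $f$ smooth. Then $t_{\varepsilon f}$ is the flow of $\xi=(0,f)$, and on any complex manifold $\mathcal{L}_{\xi}\J=2\J\db\xi$. Hence the linearization of $P$ is $2q\,\db f$, and that of $G_x$ is $\db f$. By \eqref{e:iso} and the implicit function theorem, for small $e\in E_x$ the equations
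\begin{equation} \label{e:ift}
G_x(f)=0,\qquad\mu(f)=e
\end{equation}
have a unique small even solution $f_e$. By uniqueness, the local families of solutions patch together on a neighbourhood of the zero section of $E$. The map $e\mapsto f_e$ is smooth with values in $C^{1,1/2}$, and $f_e=e+O(|e|^2)$. Thus $u_e(q)=\exp_q(f_e(q))$ parametrizes a $\tau$-invariant holomorphic sphere $\Sigma_e$.

Moreover, $f_e(q)$ is jointly smooth in $(e,q)$. To see this, write the image under $u_e$ of a fixed small disc $\Delta$ as a holomorphic graph $v=g_e(z)$, in holomorphic coordinates $(z,v)$ on $W$. Cauchy's formula
$$g_e(z_0)=\frac{1}{2\pi\ii}\int_{\partial\Delta}u_e^*\Bigl(\frac{v\,\dif z}{z-z_0}\Bigr)$$
shows that $g_e(z_0)$ is smooth in $(e,z_0)$. So the $\Sigma_e$ form a smooth family of surfaces, and they are transverse to the slices $\{q\}\times E_x$.

\emph{Proof of} (i). Choose a subbundle $F$ with $E=\iota(TM)\oplus F$, and define $\Psi(q,e)=u_e(q)$ near the zero section of $Z\times_MF$. Then $\Psi$ is the identity on $Z$. Its differential at $(q,0)$ is the isomorphism $T_qZ\oplus F_x=T_qW$ given by \eqref{e:split}. As in the tubular neighbourhood theorem, $\Psi$ is a diffeomorphism between neighbourhoods of $Z$. Since the fibres of $\pi$ are compact, we may take its domain to be $Z\times_MN$, with $N\subseteq F$ an open disc bundle, in which $M$ is the zero section.

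Put $p(\Psi(q,e))=e$. The fibres of $p$ are the spheres $\Sigma_e$, $e\in N$. Their normal bundles have degree $2k$ over $M$, and hence everywhere. Finally, $TN|_M=TM\oplus F=E$, and at $q\in Z$ the map $\dif p_q$ is the second projection in \eqref{e:split}. So $J_q=q$.

\emph{Proof of} (ii). Let $p'$ be any twistor fibration extending $\pi$, with base $N'$, and let $x\in M$. For $y\in N'$ near $x$, the fibre over $y$ is, in the chart $\Phi_x$, the graph of a small even map. By the uniqueness in \eqref{e:ift} it equals $\Sigma_{m(y)}$, where $m(y)\in E_x$ is the mean of that map. For a nonzero $X\in T_xN'$ the velocity $s_X$ is even, holomorphic and nonzero. So it is a nonzero constant, and $\dif m(X)=\mu(s_X)\neq0$. As $\dim N'=4k$, the map $m$ is a local diffeomorphism at $x$. Hence the fibres of $p'$ near $Z_x$ are exactly the $\Sigma_e$ with $e\in E_x$ near $0$, and these do not depend on $p'$.
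\end{proof}

\section{The heaven space}

\begin{thm}[{\cite[Theorem 5.3]{MOP}}] \label{thm:main}
For a CR quaternionic manifold $(M,E,\iota,\nabla)$, with twistor space $(Z,\Cal)$ and antipodal map $\tau$, the following are equivalent:

{\rm (i)} $(M,E,\iota,\nabla)$ has a realization.

{\rm (ii)} $(Z,\Cal,\tau)$ has a realization.
\end{thm}

\begin{proof}
If $N$ realizes $M$, then $Z_N$ with its antipodal map realizes $Z$. Conversely, let $W$ realize $Z$. After shrinking $W$, Proposition \ref{prop:tube}(i) gives a twistor fibration $p:W\to N$. By Proposition \ref{prop:fib}, $N$ is quaternionic and $Z_N=W$. Since $J_q=q$ on $Z$, the identification $TN|_M=E$ is quaternionic, and it induces the given inclusion $Z\subseteq W$. Hence $\Cal=T^{\CC}Z\cap T^{0,1}Z_N$.
\end{proof}

For the real-analytic case we need the following general facts (see \cite{AF}). Any real-analytic CR manifold is a real-analytic generic submanifold of some complex manifold; locally, this is the holomorphic Frobenius theorem. Any real-analytic CR map from such a submanifold to a complex manifold extends holomorphically to a neighbourhood, and the germ of the extension is unique.

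\begin{cor}[{\cite[Corollary 5.4]{MOP}}] \label{cor:main}
Every real-analytic CR quaternionic manifold $M$ has a realization. For any two realizations $N$ and $N'$, the identity of $M$ extends to a quaternionic diffeomorphism between neighbourhoods of $M$ in $N$ and in $N'$.
\end{cor}

\begin{proof}
Embed $Z$ generically and real-analytically in a complex manifold $W$. The map $\tau$ is CR from $Z$ to the conjugate manifold of $W$, so it extends antiholomorphically. By uniqueness of extensions, its square is the identity near $Z$. Thus a neighbourhood of $Z$ realizes $(Z,\Cal,\tau)$, and Theorem \ref{thm:main} applies.

Given $N$ and $N'$, the CR embeddings of $Z$ in $Z_N$ and $Z_{N'}$ are real-analytic. (This is clear for real-analytic realizations; for smooth ones, apply Proposition \ref{prop:analytic} to holomorphic coordinates.) The identity of $Z$ therefore extends holomorphically in both directions. Near $Z$ the extensions are mutually inverse and commute with the conjugations, again by uniqueness. Let $h$ be the resulting biholomorphism. By Proposition \ref{prop:tube}(ii), it maps the fibres of $Z_N$ near $Z$ onto fibres of $Z_{N'}$. So it covers a diffeomorphism $\psi$ between neighbourhoods of $M$, which is the identity on $M$. As $h$ is holomorphic, $\dif\psi\circ J_w=J_{h(w)}\circ\dif\psi$; that is, $\psi$ is quaternionic.
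\end{proof}

\begin{rem}
The construction exhibits the heaven space $N$ as a disc bundle in $E/\iota(TM)$. The restriction to $M$ of the connection of Proposition \ref{prop:fib} is a torsion-free connection on $E$ which induces $\Cal$. This recovers \cite[Corollary 5.5]{MOP}.
\end{rem}

\appendix

\section{An analyticity result}

The analytic wave front set $WF_A(u)$ of a smooth function $u$ consists of nonzero real covectors, and it is empty if and only if $u$ is real-analytic. We use two of its standard properties.

(a) If $Lu=0$ for a real-analytic complex vector field $L$, then every covector in $WF_A(u)$ annihilates $L$ \cite[Theorem 8.6.1]{Hor}.

(b) Let $u(x,\zeta)$ be defined on $\Omega\times\Delta$, with $\Omega\subseteq\mathbb{R}^n$ open and $\Delta$ a disc, and be holomorphic in $\zeta$. If $(x,\zeta;\xi,0)\in WF_A(u)$ for one $\zeta\in\Delta$, then this holds for all $\zeta\in\Delta$. This is unique continuation in a holomorphic parameter \cite[Chapter III, \S2.2]{SKK}.

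\begin{prop} \label{prop:analytic}
On the twistor space of a real-analytic CR quaternionic manifold, every smooth local CR function $u$ is real-analytic.
\end{prop}

\begin{proof}
In a real-analytic trivialization of $Z$, we may assume that $u$ is as in (b). By (a), any element of $WF_A(u)$ has the form $(x,\zeta;\xi,0)$, where $\xi$ annihilates $\iota^{-1}(E_x^{\zeta})$. By (b) and (a), the same $\xi$ annihilates $\iota^{-1}(E_x^{\zeta})$ for all $\zeta\in\Delta$. These spaces are the fibres of the kernel of the holomorphic bundle map $Z_x\times T_x^{\CC}M\to\E$, which is onto by \eqref{e:generic}. By the identity theorem, $\xi$ annihilates the whole kernel. It thus defines a holomorphic section of $\E^*=2k\ol(-1)$, so $\xi=0$. Hence $WF_A(u)$ is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
D.~V.~Alekseevsky, S.~Marchiafava, M.~Pontecorvo, Compatible complex structures on almost quaternionic manifolds, \emph{Trans. Amer. Math. Soc.}, \textbf{351} (1999) 997--1014.

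\bibitem{AF}
A.~Andreotti, G.~A.~Fredricks, Embeddability of real analytic Cauchy--Riemann manifolds, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, \textbf{6} (1979) 285--304.

\bibitem{AHS}
M.~F.~Atiyah, N.~J.~Hitchin, I.~M.~Singer, Self-duality in four-dimensional Riemannian geometry, \emph{Proc. Roy. Soc. London Ser. A}, \textbf{362} (1978) 425--461.

\bibitem{FZ}
L.~Fredrickson, M.~Zimet, A concrete variant of the twistor theorem, arXiv:2501.00505.

\bibitem{Hor}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem{Kod}
K.~Kodaira, A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds, \emph{Ann. of Math. (2)}, \textbf{75} (1962) 146--162.

\bibitem{KS}
K.~Kodaira, D.~C.~Spencer, On deformations of complex analytic structures. I, II, \emph{Ann. of Math. (2)}, \textbf{67} (1958) 328--466.

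\bibitem{LeB}
C.~R.~LeBrun, Twistor CR manifolds and three-dimensional conformal geometry, \emph{Trans. Amer. Math. Soc.}, \textbf{284} (1984) 601--616.

\bibitem{MOP}
S.~Marchiafava, L.~Ornea, R.~Pantilie, Twistor Theory for CR quaternionic manifolds and related structures, \emph{Monatsh. Math.}, \textbf{167} (2012) 531--545; arXiv:0905.1455.

\bibitem{MS}
D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ., 52, Providence, RI, 2004.

\bibitem{Oba}
M.~Obata, Affine connections on manifolds with almost complex, quaternion or Hermitian structure, \emph{Japan. J. Math.}, \textbf{26} (1956) 43--77.

\bibitem{Pan1}
R.~Pantilie, On the twistor space of a (co-)CR quaternionic manifold, \emph{New York J. Math.}, \textbf{20} (2014) 959--971.

\bibitem{Pan2}
R.~Pantilie, Quaternionic-like manifolds and homogeneous twistor spaces, arXiv:1411.4471.

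\bibitem{PP}
H.~Pedersen, Y.~S.~Poon, Twistorial construction of quaternionic manifolds, \emph{Proceedings of the Sixth International Colloquium on Differential Geometry (Santiago de Compostela, 1988)}, 1989, 207--218.

\bibitem{Ros}
H.~Rossi, LeBrun's nonrealizability theorem in higher dimensions, \emph{Duke Math. J.}, \textbf{52} (1985) 457--474.

\bibitem{Sal}
S.~Salamon, Differential geometry of quaternionic manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{19} (1986) 31--55.

\bibitem{SKK}
M.~Sato, T.~Kawai, M.~Kashiwara, Microfunctions and pseudo-differential equations, \emph{Lecture Notes in Math.}, 287, Springer, Berlin, 1973, 265--529.

\end{thebibliography}

\end{document}
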